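\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}^{\alpha}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Variation of generalized spherical means]{A short proof of the
variational inequalities for generalized spherical means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the necessary and the sufficient
conditions of Li, Yang and Zhang for the $L^p(\R^d)$-boundedness of the
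$q$-variation of generalized spherical means. The sufficient conditions are
deduced from local smoothing and the variational inequality for the heat
semigroup by textbook Littlewood--Paley theory. All the necessary conditions,
including those for the maximal operator, come from rescaling a bump function.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

For $1\le q<\infty$, the $q$-variation of a function $F:(0,\infty)\to\C$ is
\[
 \|F\|_{v_q}:=\sup_{N}\ \sup_{0<t_0<\dots<t_N}
 \Big(\sum_{j=1}^{N}|F(t_j)-F(t_{j-1})|^q\Big)^{1/q},
\]
and $\|F\|_{v_\infty}:=\sup_{t,t'}|F(t)-F(t')|$. These seminorms decrease as
$q$ increases. Given a family of operators $\mathcal T=\{T_t\}_{t>0}$, we write
$V_q(\mathcal Tf)(x)$ for the $q$-variation of $t\mapsto T_tf(x)$. Bounds for
$V_q$ are a quantitative form of pointwise convergence. They originate in the
work of L\'epingle \cite{Lep} on martingales and of Bourgain \cite{Bou89} on
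ergodic averages.

We are concerned with the family $\A=\{A_t^\alpha\}_{t>0}$ of Stein
\cite{St76},
\[
 A_t^\alpha f(x):=\frac1{\Gamma(\alpha)}\int_{|y|\le1}
 (1-|y|^2)^{\alpha-1}f(x-ty)\,dy,\qquad x\in\R^d,
\]
continued analytically from $\Re\alpha>0$ to $\alpha\in\C$. Up to constants,
$\alpha=1$ gives averages over balls and $\alpha=0$ averages over spheres.
Stein's bounds for the maximal function $\sup_t|A_t^\alpha f|$ were improved for
$p>2$ by Bourgain \cite{Bou86}, by Mockenhaupt, Seeger and Sogge \cite{MSS}, and
by Miao, Yang and Zheng \cite{MYZ}. Liu, Shen, Song and Yan \cite{LSSY} found
necessary conditions and settled the planar case up to endpoints; see also
\cite{Zh} and the survey \cite{Ron}. The variation operator was studied for
$\alpha=0$ by Jones, Seeger and Wright \cite{JSW} and by Beltran, Oberlin,
Roncal, Seeger and Stovall \cite{BORSS}.

For general $\alpha$, Li, Yang and Zhang \cite[Theorem 1.1]{LYZ} obtained the
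following result. Our purpose is to give a simpler proof of it.

\begin{thm}\label{main}
Let $d\ge2$, $\alpha\in\C$, $1<p\le\infty$ and $2<q\le\infty$.
\begin{enumerate}
\item[(i)] Boundedness of $V_q(\A)$ on $L^p(\R^d)$ forces one of the following:
 \begin{enumerate}
 \item[$(a_1)$] $p<2$ and $\Re\alpha>1-d+\frac dp$;
 \item[$(a_2)$] $2\le p\le\frac{2d}{d-1}$, $\Re\alpha\ge\frac1p-\frac{d-1}2$
 and $\frac1q\le\frac{d-1}2+\Re\alpha$;
 \item[$(a_3)$] $\frac{2d}{d-1}<p<\infty$, $\Re\alpha\ge\frac{1-d}p$ and
 $\frac1q\le\Re\alpha+\frac dp$;
 \item[$(a_4)$] $p=q=\infty$ and $\Re\alpha\ge0$.
 \end{enumerate}
\item[(ii)] When $d=2$, boundedness holds under $(a_1)$ and under each of:
 \begin{enumerate}
 \item[$(a_2')$] $2\le p\le4$, $\Re\alpha>\frac1p-\frac12$ and
 $\frac1q<\frac12+\Re\alpha$;
 \item[$(a_3')$] $4<p<\infty$, $\Re\alpha>-\frac1p$ and
 $\frac1q<\Re\alpha+\frac2p$;
 \item[$(a_4')$] $p=q=\infty$, and either $\Re\alpha>0$ or $\alpha=0$.
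 \end{enumerate}
\item[(iii)] When $d\ge3$, boundedness holds under $(a_1)$ and under each of:
 \begin{enumerate}
 \item[$(a_2'')$] $2\le p\le\frac{2(d+1)}{d-1}$,
 $\Re\alpha>\frac{1-d}4+\frac{3-d}{2p}$ and
 $\frac1q<\frac{d-1}4+\frac{d-1}{2p}+\Re\alpha$;
 \item[$(a_3'')$] $\frac{2(d+1)}{d-1}<p<\infty$, $\Re\alpha>\frac{1-d}p$ and
 $\frac1q<\Re\alpha+\frac dp$;
 \item[$(a_4'')$] $p=q=\infty$, and either $\Re\alpha>0$ or $\alpha=0$.
 \end{enumerate}
\end{enumerate}
\end{thm}

The only earlier proof known to us is that of \cite{LYZ}. For (ii) and (iii) it
follows \cite{JSW} in separating long and short variations. Besides local
smoothing and an inequality of L\'epingle type, it uses discrete square function
estimates from \cite{DR} and \cite{BRS}, the $H^1$ and $BMO$ estimates of
\cite{RdF}, an $L^p_xL^2_t$ estimate for the wave equation, and a vector-valued
form of Seeger's multiplier theorem \cite{See}. For (i) it quotes the conditions
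for the maximal operator from \cite{St93,LSSY}, and adds two stationary phase
computations and two constructions in $L^\infty$.

We keep only local smoothing and an inequality of L\'epingle type (Theorems
\ref{LS} and \ref{heat} below). Every other fact we quote is in textbooks. Local
smoothing cannot be avoided, since Theorem \ref{main} implies it (Remark
\ref{converse}).

For (ii) and (iii), we subtract a heat kernel and estimate the variation of each
frequency piece on all of $(0,\infty)$ at once. The main step is Lemma
\ref{key}, which bounds the $L^p_xL^2_t$ norm of a piece by its $L^p_xL^p_t$
norm with a logarithmic loss. The principle that scales can be combined at
logarithmic cost is due to Carbery \cite{Car} and Seeger \cite{See}; see
\cite{JSW} and \cite[Section 7]{GRY} for the vector-valued form. What we supply
is a half-page proof of the instance needed here. It is modelled on the
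Burkholder--Rosenthal inequality for martingales \cite{Bur}, and on the device
of decomposing a squared function in frequency, used for example in \cite{GWZ}.
Lemma \ref{small} is a direct version of an estimate in \cite{RdF}. The use of
Lemma \ref{sob} and of local smoothing is standard; see \cite{MSS,JSW}.

For (i), we work in physical space. The homogeneity of the kernel at the unit
sphere gives a lower bound for the means of a small bump, for every $\alpha\in\C$
at once. Four arrangements of test functions then give all the conditions,
without any oscillatory integral. The first is a smooth form of Stein's example
\cite{St76}. Sums of thin pieces with varying signs appear for $\alpha=0$ in
\cite[Section 3]{BORSS} and, with random signs, in \cite[Section 6]{Whe}. Duality
is used in \cite{LSSY}, as it is here, to reach the condition
$\Re\alpha\ge(1-d)/p$.

Section \ref{pre} collects the facts we need. The sufficient conditions are
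proved in Section \ref{suf} and the necessary ones in Section \ref{nec}.

We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on the fixed
parameters, such as $d,\alpha,p,q,\epsilon$, and $X\approx Y$ for
$X\lesssim Y\lesssim X$. The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, and
$e_1=(1,0,\dots,0)$. We put $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and
denote by $\mu(D)$ the operator with Fourier multiplier $\mu$.

\section{Preliminaries}\label{pre}

The function $\chi_\alpha(u):=u_+^{\alpha-1}/\Gamma(\alpha)$ extends to an entire
family of distributions on $\R$. Each $\chi_\alpha$ is nonzero, supported in
$[0,\infty)$, smooth away from $0$, and homogeneous of degree $\alpha-1$; see
\cite[Section 3.2]{Hor}. For $\alpha\in\C$ and $f\in C^\infty(\R^d)$ we thus
have, in the sense of distributions,
\begin{equation}\label{kernel}
 A_t^\alpha f(x)=t^{2-d-2\alpha}\int\chi_\alpha(t^2-|x-y|^2)f(y)\,dy .
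\end{equation}
The convolution kernel of $A_t^\alpha$ is even and is supported in
$\overline{B(0,t)}$. Its Fourier transform is $m(t|\xi|)$, where $m$ is the
entire function
\[
 m(\rho):=\pi^{d/2}(\rho/2)^{-\nu}J_\nu(\rho),\qquad \nu:=\frac d2+\alpha-1;
\]
see \cite[p.~171]{SW}. Hankel's expansion \cite[Chapter VII]{Wat} gives
\begin{equation}\label{bessel}
 m(\rho)=\rho^{-\nu-1/2}\sum_\pm e^{\pm i\rho}\big(c_\pm+R_\pm(\rho)\big),
 \qquad \rho\ge\tfrac12,
\end{equation}
where $c_\pm\ne0$ and $|R_\pm^{(n)}(\rho)|\le C_n\rho^{-1-n}$ for all $n\ge0$.
We denote the rate of decay by
\[
 \kappa:=\Re\nu+\frac12=\Re\alpha+\frac{d-1}2 .
\]

For $p<\infty$ it is enough to bound $V_q(\A f)$ for Schwartz functions $f$.
Indeed, for these $A_t^\alpha f\to m(0)f$ as $t\to0$, so
$\sup_t|A_t^\alpha f|\le|m(0)f|+V_q(\A f)$, and both the means and the estimate
extend to $L^p$ by density. In the proof of (i), boundedness is used only on
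$C_c^\infty(\R^d)$.

Let $p_2:=4$, and let $p_d:=2(d+1)/(d-1)$ for $d\ge3$. Define
\[
 s_p:=\begin{cases}
 d\,(\frac1p-\frac12),&1<p<2,\\[2pt]
 0,&2\le p\le p_d,\ d=2,\\[2pt]
 \frac{d-1}2(\frac12-\frac1p),&2\le p\le p_d,\ d\ge3,\\[2pt]
 \frac{d-1}2-\frac dp,&p_d\le p<\infty.
 \end{cases}
\]
For $p\ge p_d$, the following local smoothing estimate is due to Guth, Wang and
Zhang \cite{GWZ} when $d=2$ and to Bourgain and Demeter \cite{BD} when $d\ge3$;
see also \cite{BHS}. The range $2\le p<p_d$ follows by interpolation with
Plancherel's theorem.

\begin{thmx}\label{LS}
If $2\le p<\infty$ and $s>s_p$, then
\[
 \|e^{\pm it|D|}f\|_{L^p(\R^d\times[1,2])}\lesssim\|(1-\Delta)^{s/2}f\|_p .
\]
\end{thmx}

The semigroup form of L\'epingle's inequality is due to Jones and Reinhold
\cite{JR}; see also \cite[Section 1]{LMX}.

\begin{thmx}\label{heat}
If $1<p<\infty$ and $2<q\le\infty$, then
$\|V_q(\{e^{t\Delta}f\}_{t>0})\|_p\lesssim\|f\|_p$.
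\end{thmx}

Fix a real function $\psi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and
let $\beta(\rho):=\psi(\rho)-\psi(2\rho)$. Put
\[
 P_{\le j}:=\psi(2^{-j}|D|),\qquad P_j:=\beta(2^{-j}|D|),\qquad
 Sf:=\Big(\sum_{j\in\Z}|P_jf|^2\Big)^{1/2},
\]
and let $M$ be the Hardy--Littlewood maximal operator. For $1<p<\infty$ we have
the Littlewood--Paley and Fefferman--Stein inequalities \cite{St93}
\begin{equation}\label{text}
 \|Sf\|_p\lesssim\|f\|_p,\qquad
 \Big\|\Big(\sum_j(Mh_j)^2\Big)^{1/2}\Big\|_p
 \lesssim\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p .
\end{equation}
Recall also that $\Psi*|h|\le\|\Psi\|_1Mh$ if $\Psi\ge0$ is radially decreasing.

Finally, we need a well-known Sobolev inequality.

\begin{lem}\label{sob}
If $F\in C^1((0,\infty))$, $1\le r<\infty$ and $\lambda>0$, then
\[
 \|F\|_{v_r}\le2\lambda^{1/r}
 \big(\|F\|_{L^r(dt/t)}+\lambda^{-1}\|tF'\|_{L^r(dt/t)}\big).
\]
\end{lem}

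\begin{proof}
Regard $F$ as a function of $u=\log t$, and set
$H:=|F|+\lambda^{-1}|\partial_uF|$. On an interval $J$ with $|J|\le1/\lambda$,
the oscillation of $F$ is at most
$\lambda\int_JH\le\lambda^{1/r}\|H\|_{L^r(J)}$. When $|J|=1/\lambda$, the same
quantity bounds $\sup_J|F|$. We apply the first fact to $[u,v]$ if
$v-u\le1/\lambda$, and otherwise the second fact at both ends of $[u,v]$. In
either case $|F(v)-F(u)|\le2\lambda^{1/r}\|H\|_{L^r([u,v])}$. Now sum the $r$th
powers over a partition.
\end{proof}

\section{The sufficient part in Theorem \ref{main}}\label{suf}

Let $\lambda=2^k$ with $k\ge0$ an integer, and let $b$ be a smooth function
supported in $[1/2,2]$. We study the family $\mathcal T$ given by
\begin{equation}\label{model}
 T_t:=\mu(tD),\qquad \mu(\xi):=e^{\pm i|\xi|}\,b(|\xi|/\lambda).
\end{equation}
Constants may depend on bounds for finitely many derivatives of $b$, but not on
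$\lambda$. Since $|\xi|\ge1/2$ on $\supp\mu$, every derivative of $\mu$ is
$O(1)$.

For a Schwartz function $f$ and $j\in\Z$, let $I_j:=[2^{-j},2^{1-j}]$,
$f_j:=\sum_{|l|\le2}P_{j+k+l}f$, and
\[
 G_rf:=\Big(\int_0^\infty|T_tf|^r\frac{dt}t\Big)^{1/r},\qquad
 g_j:=\int_{I_j}|T_tf|^2\frac{dt}t .
\]
For $t\in I_j$, the multiplier of $T_t$ is supported where
$2^{j+k-2}\le|\xi|\le2^{j+k+1}$. Therefore
\[
 T_tf=T_tf_j\quad(t\in I_j),\qquad \sum_jg_j=(G_2f)^2,\qquad
 \sum_j|f_j|^2\lesssim(Sf)^2 .
\]
Replacing $f$ by $f(2^{-j}\cdot)$ reduces an estimate on $I_j$ to the
corresponding one on $I_0=[1,2]$. We write $\Phi(x):=(1+|x|^2)^{-d}$ and
$\Phi_j(x):=2^{jd}\Phi(2^jx)$.

\begin{lem}\label{small}
For $1<p<\infty$ and $\epsilon>0$,
\[
 \|G_2f\|_p\lesssim\lambda^{d|1/p-1/2|+\epsilon}\|f\|_p .
\]
\end{lem}

\begin{proof}
Let $K$ be the kernel of $T_1$. By Plancherel's theorem,
$\int|K|^2\Phi^{-1}\approx\|\mu\|_{H^d}^2\lesssim\lambda^d$, where $H^d$ is the
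$L^2$ Sobolev space of order $d$. As $K$ is radial, polar coordinates give
\[
 \int_1^2|t^{-d}K(y/t)|^2\frac{dt}t
 \lesssim|y|^{-d}\int_{|y|/2\le|z|\le|y|}|K(z)|^2\,dz
 \lesssim\lambda^d|y|^{-d}\Phi(y).
\]
The function $|y|^{-d/2}\Phi(y)^{1/2}$ is radially decreasing and integrable. By
Minkowski's inequality and scaling, $g_j^{1/2}\lesssim\lambda^{d/2}Mf_j$. Hence
\eqref{text} gives $\|G_2f\|_{p_0}\lesssim\lambda^{d/2}\|f\|_{p_0}$ for every
$1<p_0<\infty$. Also $\|G_2f\|_2\lesssim\|f\|_2$ by Plancherel's theorem.
Interpolate these two bounds, taking $p_0$ close to $1$ if $p<2$ and $p_0$ large
if $p>2$.
\end{proof}

For $p>2$ we use Lemma \ref{small} only to know that $\|G_2f\|_p$ is finite. The
required bound comes from the next lemma.

\begin{lem}\label{key}
For $2<p<\infty$,
\[
 \|G_2f\|_p\lesssim\|f\|_p+(k+2)\|G_pf\|_p .
\]
\end{lem}

\begin{proof}
The Fourier transform of $g_j$ is supported where $|\xi|\le2^{j+k+2}$, so
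\begin{equation}\label{split}
 g_j=P_{\le j}g_j+\sum_{l=1}^{k+2}P_{j+l}g_j .
\end{equation}
Uniformly in $t\in[1,2]$, multiplication by $\mu(t\,\cdot)$ is bounded on $H^d$
by the Leibniz rule, and hence on $H^{-d}$ by duality. On the physical side this
says that $\int|T_th|^2\Phi\lesssim\int|h|^2\Phi$. Since $T_t$ commutes with
translations, we get $\Phi*g_0\lesssim\Phi*|f_0|^2$. The kernel of $P_{\le j}$ is
$O(\Phi_j)$, so scaling gives
\begin{equation}\label{low}
 |P_{\le j}g_j|\lesssim\Phi_j*g_j\lesssim\Phi_j*|f_j|^2 .
\end{equation}
Next, $g_j\le(G_pf)^2$ by H\"older's inequality on $I_j$, and so
\begin{equation}\label{high}
 \Big(\sum_jg_j^2\Big)^{1/2}
 \le\Big(\sup_jg_j\Big)^{1/2}\Big(\sum_jg_j\Big)^{1/2}\le G_pf\cdot G_2f .
\end{equation}

Let $w\ge0$ be a Schwartz function with $\|w\|_{(p/2)'}=1$. Integrate
\eqref{split} against $w$ and sum over $j$. Using \eqref{low}, then the
Cauchy--Schwarz inequality in $j$ with \eqref{high}, and then \eqref{text}, we
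obtain
\begin{align*}
 \int(G_2f)^2w
 &\lesssim\sum_j\int|f_j|^2\,(\Phi_j*w)
   +\sum_{l=1}^{k+2}\sum_j\int g_j\,|P_{j+l}w|\\
 &\lesssim\int(Sf)^2\,Mw+(k+2)\int G_pf\cdot G_2f\cdot Sw\\
 &\lesssim\|f\|_p^2+(k+2)\|G_pf\|_p\|G_2f\|_p .
\end{align*}
The supremum of the left side over $w$ is $\|G_2f\|_p^2$, which is finite.
Solving this quadratic inequality proves the lemma.
\end{proof}

\begin{prop}\label{piece}
Let $1<p<\infty$ and $2<q\le\infty$. Put $r:=2$ if $p\le2$, and
$r:=\min\{p,q\}$ if $p\ge2$. Then for every $\epsilon>0$,
\[
 \|V_q(\mathcal Tf)\|_p\lesssim\lambda^{1/r+s_p+\epsilon}\|f\|_p .
\]
\end{prop}

\begin{proof}
The operator $\lambda^{-1}t\partial_tT_t$ is again of the form \eqref{model},
with $b(\rho)$ replaced by $\pm i\rho b(\rho)+\lambda^{-1}\rho b'(\rho)$. Since
$r\le q$, Lemma \ref{sob} reduces the claim to
\begin{equation}\label{Gr}
 \|G_rf\|_p\lesssim\lambda^{s_p+\epsilon}\|f\|_p .
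\end{equation}
For $p\le2$ this is Lemma \ref{small}.

Let $p>2$ and $s:=s_p+\epsilon/2>0$. For $t\in[1,2]$ write
\[
 T_tf=\big[b(t|D|/\lambda)(1-\Delta)^{s/2}\big]\,
 e^{\pm it|D|}(1-\Delta)^{-s/2}f_0 .
\]
The multiplier in brackets is $\lambda^s\eta(\xi/\lambda)$, with $\eta$ in a
bounded subset of $C_c^\infty(\R^d)$, so its kernel has $L^1$ norm
$O(\lambda^s)$. By Theorem \ref{LS} and scaling,
\[
 \|G_pf\|_p^p=\sum_j\int_{I_j}\|T_tf\|_p^p\,\frac{dt}t
 \lesssim\lambda^{sp}\sum_j\|f_j\|_p^p
 \lesssim\lambda^{sp}\|Sf\|_p^p\lesssim\lambda^{sp}\|f\|_p^p .
\]
Lemma \ref{key} now gives $\|G_2f\|_p\lesssim(k+2)\lambda^s\|f\|_p$. As
$2\le r\le p$, H\"older's inequality gives $G_rf\le G_2f+G_pf$, and \eqref{Gr}
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)} and {\rm(iii)}]
If $\Re\alpha>0$ or $\alpha=0$, the kernel of $A_t^\alpha$ is a finite measure
whose total variation does not depend on $t$. This settles the case
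$p=q=\infty$.

Let $p<\infty$, and let $r$ be as in Proposition \ref{piece}. Inserting the
values of $s_p$, we see that each of the hypotheses $(a_1)$, $(a_2')$, $(a_3')$,
$(a_2'')$, $(a_3'')$ says, in its range of $p$, exactly that
\begin{equation}\label{cond}
 \kappa>s_p+\frac1r .
\end{equation}
Put $m_*(\rho):=m(\rho)-m(0)e^{-\rho^2}$ and
$m_k(\rho):=m_*(\rho)\beta(2^{-k}\rho)$. For Schwartz $f$, dominated convergence
gives the pointwise identity
\begin{equation}\label{decomp}
 A_t^\alpha f=m(0)e^{t^2\Delta}f+\sum_{k\in\Z}m_k(t|D|)f .
\end{equation}
The variation of the first term is bounded by Theorem \ref{heat}.

Let $k\ge0$. Absorbing the Gaussian into $R_+$ in \eqref{bessel}, we may write
\[
 m_k(\rho)=2^{-k\kappa}\sum_\pm e^{\pm i\rho}\,b_{k,\pm}(2^{-k}\rho),
\]
where the $b_{k,\pm}$ are supported in $[1/2,2]$ and each of their derivatives
is bounded uniformly in $k$. By Proposition \ref{piece}, the $q$-variation of
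the $k$th term in \eqref{decomp} has $L^p$ norm
$\lesssim2^{-k(\kappa-s_p-1/r-\epsilon)}\|f\|_p$.

Let $k<0$. Since $m_*$ is smooth and $m_*(0)=0$, we have
$m_k(2^k\rho)=2^ke^{i\rho}b_k(\rho)$, with $b_k$ satisfying the same conditions.
The variation is unchanged when $t$ is replaced by $2^kt$. So Proposition
\ref{piece} with $\lambda=1$ gives the bound $C2^k\|f\|_p$ for the $k$th term.

By \eqref{cond}, these bounds are summable over $k\in\Z$ when $\epsilon$ is
small.
\end{proof}

The next two remarks are not used in the proof of Theorem \ref{main}.

\begin{rem}
The argument uses Theorem \ref{LS} only at the given exponent $p\ge2$. Any
improved value of $s_p\ge0$ may therefore be inserted in \eqref{cond}. The local
smoothing conjecture allows $s_p=\max\{0,\frac{d-1}2-\frac dp\}$. It would make
$(a_2)$ and $(a_3)$, with strict inequalities for $\alpha$ and $q$, sufficient in
every dimension. A proof of that conjecture has been announced by OpenAI; see
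\cite{Wang} for an exposition and \cite{Ron} for its status.
\end{rem}

\begin{rem}\label{converse}
Theorem \ref{main} with $2<q=p<\infty$ implies Theorem \ref{LS}. Indeed,
$\int_1^2|F(t+h)-F(t)|^p\,dt\le h\|F\|_{v_p}^p$. So whenever
$\kappa>s_p+1/p$, we have
\[
 \|(A^\alpha_{t+l/\lambda}-A^\alpha_t)f\|_{L^p(\R^d\times[1,2])}
 \lesssim\lambda^{-1/p}\|f\|_p,\qquad l=1,2 .
\]
By \eqref{bessel}, at $|\xi|=\lambda\rho$ with $\rho\in[1/2,2]$, these two
operators have the multipliers
\[
 (t|\xi|)^{-\nu-1/2}\sum_\pm c_\pm
 \big(e^{\pm il\rho}-1+O(\lambda^{-1})\big)e^{\pm it|\xi|},
\]
where the error bound also holds for all derivatives in $\rho$. The determinant
of the $2\times2$ matrix $(e^{\pm il\rho}-1)$ has modulus
$2|e^{i\rho}-1|^2\sin\rho\gtrsim1$. For large $\lambda=2^k$ we can thus solve for
$e^{\pm it|\xi|}$, which gives
$\|e^{\pm it|D|}P_kf\|_{L^p(\R^d\times[1,2])}\lesssim\lambda^{\kappa-1/p}\|f\|_p$.
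Now take $\kappa$ close to $s_p+1/p$ and sum over $k$.
\end{rem}

\section{Necessary conditions}\label{nec}

We begin with a lower bound for the means of a bump function. It will also be
used in dimension one.

\begin{lem}\label{bump}
Let $d\ge1$ and $\alpha\in\C$. There are $\phi\in C_c^\infty(B(0,1))$ and
$0<c<1/10$ such that $\phi_\delta(y):=\delta^{1-d-\alpha}\phi(y/\delta)$
satisfies
\[
 \Re A_t^\alpha\phi_\delta(x)\ge1\quad\text{whenever}\quad
 0<\delta\le c,\quad|x-e_1|\le c,\quad\big|t-|x|\big|\le c\delta .
\]
\end{lem}

\begin{proof}
Since $\chi_\alpha\ne0$, we can choose $\phi$ with
$\int\chi_\alpha(2y_1)\phi(y)\,dy=2$. Write $t=|x|+\delta\tau$. By
\eqref{kernel} and the homogeneity of $\chi_\alpha$,
\[
 A_t^\alpha\phi_\delta(x)=t^{2-d-2\alpha}\int
 \chi_\alpha\big(2x\cdot y+2\tau|x|+\delta(\tau^2-|y|^2)\big)\phi(y)\,dy .
\]
For $(x,\tau,\delta)$ near $(e_1,0,0)$, the argument $u$ of $\chi_\alpha$
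satisfies $\partial u/\partial y_1\ge1$ on $B(0,1)$, so it can replace $y_1$ as a
coordinate. The integral then becomes $\chi_\alpha$ applied to a test function
of $u$ that depends smoothly on $(x,\tau,\delta)$. Hence the right side is
continuous at $(e_1,0,0)$, where it equals $2$.
\end{proof}

From now on $d\ge2$, $1<p\le\infty$, $2<q\le\infty$, and $V_q(\A)$ is assumed to
be bounded on $L^p(\R^d)$. The next lemma lets us add test functions without
estimating how they interact.

\begin{lem}\label{signs}
Let $E$ be a ball, let $0<t_0<\dots<t_N$ be continuous functions on $E$, and let
$f_1,\dots,f_N\in C_c^\infty(\R^d)$. Suppose that, for $1\le j\le N$,
\[
 \dist(x,\supp f_j)>t_{j-1}(x)\ \text{ on }E,\qquad
 \frac1{|E|}\int_E|A^\alpha_{t_j(x)}f_j(x)|\,dx\ge h .
\]
Then
\[
 h\,N^{1/q}|E|^{1/p}\lesssim\Big\|\sum_{j=1}^N|f_j|\Big\|_p .
\]
\end{lem}

\begin{proof}
Let $f:=\sum_j\omega_jf_j$, where the $\omega_j$ are independent uniform random
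signs. On $E$ put $\Delta_j:=A^\alpha_{t_j}f-A^\alpha_{t_{j-1}}f$. The support
condition gives $A^\alpha_{t_{j-1}}f_j=0$ on $E$, so
$\mathbb E(\omega_j\Delta_j)=A^\alpha_{t_j}f_j$. By H\"older's inequality in $j$
and in $x$,
\[
 Nh\le\mathbb E\,\frac1{|E|}\int_E\sum_{j=1}^N|\Delta_j|
 \le N^{1-1/q}|E|^{-1/p}\,\mathbb E\|V_q(\A f)\|_p .
\]
Since $|f|\le\sum_j|f_j|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
Let $\phi_\delta$ be given by Lemma \ref{bump}. Let $\varphi_\delta$ be given by
the same lemma in dimension one, for the order $\alpha':=\alpha+(d-1)/2$, and
take $c$ small enough for both. Then
\[
 \|\phi_\delta\|_\infty\lesssim\delta^{1-d-\Re\alpha},\qquad
 \|\varphi_\delta\|_\infty\lesssim\delta^{-\kappa}.
\]
We apply Lemma \ref{signs} four times.

\smallskip
\emph{Concentric bumps.} Suppose that $p<2$ and $\Re\alpha\le1-d+d/p$. Take
$N=1$ and
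\[
 E=B(e_1,c),\qquad t_0=\tfrac12,\qquad t_1(x)=|x|,\qquad
 f_1=\sum_{l=1}^n\phi_{2^{-l}c}.
\]
The support condition holds as $1-2c>1/2$, and Lemma \ref{bump} allows $h=n$.
The function $\phi_\delta$ is supported in $B(0,\delta)$ and is
$O(\delta^{-d/p})$. So $f_1$ is supported in $B(0,1)$ and
$|f_1(y)|\lesssim\min\{2^n,|y|^{-1}\}^{d/p}$. We obtain
$n\lesssim\|f_1\|_p\lesssim n^{1/p}$, which fails for large $n$. Thus $(a_1)$
holds when $p<2$.

\smallskip
In the next two examples, $\delta$ is small and $1\le N\le c/(10\delta)$.

\smallskip
\emph{Parallel slabs.} Fix $\zeta\in C_c^\infty(\R^d)$ equal to $1$ on $B(0,3)$,
and take
\[
 E=B(e_1,c/2),\qquad t_j(x)=x_1+3j\delta,\qquad
 f_j(y)=\zeta(y)\,\varphi_\delta(y_1+3j\delta).
\]
For $x\in E$ we have $\dist(x,\supp f_j)\ge t_j-\delta>t_{j-1}$ and
$|t_j-1|\le c$, and $\zeta=1$ near $\overline{B(x,t_j)}$. The function
$\pi^{-d/2}m$ depends only on $d/2+\alpha$. So on functions of $y_1$ alone,
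$A_t^\alpha$ acts as $\pi^{(d-1)/2}$ times the one-dimensional mean
$A_t^{\alpha'}$. Hence
\[
 A^\alpha_{t_j}f_j(x)=\pi^{(d-1)/2}A^{\alpha'}_{t_j}\varphi_\delta(t_j),
\]
and Lemma \ref{bump} allows $h=1$. The $f_j$ have disjoint supports of measure
$O(\delta)$. Therefore
\begin{equation}\label{slab}
 \delta^{\kappa}N^{1/q}\lesssim(N\delta)^{1/p}.
\end{equation}

\smallskip
\emph{Concentric shells.} Take $E=B(0,\delta)$ and $t_j=1+3j\delta$. The sets
\[
 \Sigma_j:=\big\{x\in B(e_1,c):\big||x|-t_j\big|<c\delta\big\},
 \qquad 1\le j\le N,
\]
are disjoint, have measure $\approx\delta$, and lie at distance at least
$t_j-2\delta>t_{j-1}$ from $E$. Choose $f_j\in C_c^\infty(\Sigma_j)$ with
$0\le f_j\le1$ and $\int f_j\gtrsim\delta$. By Lemma \ref{bump} and the evenness
of the kernel,
\[
 \delta\lesssim\Re\int f_j\,A^\alpha_{t_j}\phi_\delta
 =\Re\int\phi_\delta\,A^\alpha_{t_j}f_j
 \lesssim\delta^{1-d-\Re\alpha}\int_E|A^\alpha_{t_j}f_j| .
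\]
We may thus take $h\approx\delta^{\Re\alpha}$, which gives
\begin{equation}\label{shell}
 \delta^{\Re\alpha+d/p}N^{1/q}\lesssim(N\delta)^{1/p}.
\end{equation}

Now let $\delta\to0$ in \eqref{slab} and \eqref{shell}, first with $N=1$ and then
with $N\approx1/\delta$. The result is
\[
 \Re\alpha+\min\Big\{\frac{d-1}2,\frac dp\Big\}
 \ge\max\Big\{\frac1p,\frac1q\Big\}.
\]
This gives $(a_2)$ and $(a_3)$ in their ranges of $p$, and $\Re\alpha\ge0$ when
$p=\infty$.

\smallskip
\emph{Lacunary dilates.} Finally, let $p=\infty$, and take
\[
 E=B(0,c^2),\qquad t_j=4^j,\qquad f_j(y)=\phi_c(e_1+4^{-j}y).
\]
The $f_j$ are supported in the disjoint annuli $(1-c)4^j\le|y|\le(1+c)4^j$, whose
distance from $E$ exceeds $4^{j-1}$. Since
$A^\alpha_{t_j}f_j(x)=A_1^\alpha\phi_c(e_1+4^{-j}x)$, Lemma \ref{bump} allows
$h=1$. Thus $N^{1/q}\lesssim\|\phi_c\|_\infty$ for every $N$. This forces
$q=\infty$ and proves $(a_4)$.
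\end{proof}

\end{document}
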